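\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=2.9cm]{geometry}
\usepackage{times}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Higher Kloosterman sums in semi-simple algebras]{A short proof of the estimate for higher Kloosterman sums in finite semi-simple algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

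\begin{abstract}
Wan's asymptotic formula for higher Kloosterman sums over a finite semi-simple algebra is given a short proof, with the same constant and in every characteristic. Up to an explicit factor, the error term is exactly the exponential sum of one non-degenerate Laurent polynomial. Its Newton polytope is a bipyramid over a simplex, and the constant is an alternating sum of four volumes. Neither the Kloosterman sheaf nor the Airy sheaf is used.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\F_q$ of characteristic $p$ and a non-trivial additive character $\psi:\F_q\to\C^*$. Let $M$ be a semi-simple $\F_q$-algebra of finite dimension $n\geq 2$. We write it as
\begin{equation}\label{M}
M=\prod_{i=1}^k M_{d_i}(\F_{q^{n_i}}),\qquad n=\sum_i d_i^2n_i,\qquad m:=\sum_i d_in_i,\qquad d:=\sum_i d_i .
\end{equation}
Since $n\geq2$, we also have $m\geq 2$. With $\Tr_{n_i}$ and $\Nm_{n_i}$ the trace and norm from $\F_{q^{n_i}}$ to $\F_q$, the reduced trace and reduced norm of $x=(x_1,\dots,x_k)\in M$ are
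\[
\Tr_M(x)=\sum_i\Tr_{n_i}(\tr x_i),\qquad \Nm_M(x)=\prod_i\Nm_{n_i}(\det x_i).
\]

\begin{definition}
The higher Kloosterman sum attached to $f\in\F_q[t]$ and $b\in\F_q^*$ is
\[
K_{M,f}(b,\psi):=\sum_{x\in M^*,\ \Nm_M(x)=b}\psi\big(f(\Tr_M(x))\big).
\]
For $f(t)=t$ it is written $K_M(b,\psi)$.
\end{definition}

The bound $|K_M(b,\psi)|\leq mq^{(n-1)/2}$ is due to Deligne \cite{De} for commutative $M$ and to Wan \cite{Wa1} in general. For $f$ of higher degree a main term appears, and Wan \cite[Theorem 1.2]{Wa2} recently obtained the following formula. The purpose of this note is to give it a simpler proof.

\begin{theorem}[Wan]\label{thm}
Let $M$ be as in \eqref{M}, let $b\in\F_q^*$, and let $f\in\F_q[t]$ have degree $r\geq1$ prime to $p$. Then
\[
\Big|K_{M,f}(b,\psi)-C_M\sum_{t\in\F_q}\psi(f(t))\Big|\leq (rm-r+1)\,q^{\frac{n-1}{2}},
\]
where
\[
C_M:=\frac{|M^*|+(-1)^d(q-1)q^{\frac{n-m}{2}}}{q(q-1)}.
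\]
\end{theorem}

The proof in \cite{Wa2} treats $r=1$ separately. For $r\geq2$ it studies the tensor product of a pullback of Deligne's Kloosterman sheaf \cite{De} with Katz's Airy sheaf \cite{Ka} on the multiplicative group. The ranks, weights and slopes of the two sheaves give the vanishing of $H^2_c$, and a Swan conductor gives $\dim H^1_c=rm$. The local monodromy at $0$ is then used to locate $r-1$ trivial Frobenius eigenvalues, which are moved into the main term.

Our proof has no case distinction and needs none of this local information. Besides the Hasse--Davenport relation, it quotes only the general Newton polytope estimate of Adolphson--Sperber and Denef--Loeser (Theorem \ref{toric}). That estimate, like the results quoted in \cite{Wa2}, rests on Deligne's theorem on weights. It does not apply to $K_{M,f}(b,\psi)$ as it stands (Remark \ref{direct}), and two observations bring it into play.

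\begin{itemize}
\item We expand $\psi\circ f$ in additive characters and keep the zero frequency inside the error term. This produces the coefficient $C_M$ directly, so there are no trivial eigenvalues to find.
\item We apply a power of Frobenius to two of the variables. This removes the $p$-part of $m$, and the resulting Laurent polynomial is non-degenerate for all $p$.
\end{itemize}

Wan remarks in \cite[Section 3]{Wa2} that a toric treatment is possible, but does not pursue it because the trivial factors are easier to handle with sheaves. Lin--Wan \cite{LW} gave such a treatment for the related inverted Kloosterman sums over $\F_q^m$ when $p\nmid m$. The Fourier expansion is the one used in \cite{Wa1,Wa2}, and our Frobenius substitution is in the spirit of the $p$-power reduction of Adolphson--Sperber \cite{AS2}.

\section{The error term as an exponential sum}

For every $c\in\F_q$, including $c=0$, put
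\[
\Kl(c):=\sum_{y_1,\dots,y_{m-1}\in\F_q^*}\psi\Big(y_1+\cdots+y_{m-1}+\frac{c}{y_1\cdots y_{m-1}}\Big).
\]
Thus $\Kl(0)=(-1)^{m-1}$. We also put
\[
\varepsilon:=(-1)^{m-d}q^{\frac{n-m}{2}}.
\]

The first lemma is known. It is due to Deligne \cite[Equation 7.2.5]{De} for commutative $M$, to Kim \cite[Corollary 5.2]{Ki} for matrix algebras over $\F_q$, and to Wan \cite{Wa1} in general. We include a proof, in which Eichler's Gauss sum \cite{Ei} is evaluated by the averaging argument of Li--Hu \cite{LH}.

\begin{lemma}\label{red}
For $c\in\F_q^*$, we have $K_M(c,\psi)=\varepsilon\Kl(c)$.
\end{lemma}

\begin{proof}
It suffices to compare the sums of the two sides against each character $\chi$ of $\F_q^*$. Let $G(\chi,\psi)=\sum_{y\neq0}\chi(y)\psi(y)$ be the Gauss sum, and put $\chi_i=\chi\circ\Nm_{n_i}$ and $\psi_i=\psi\circ\Tr_{n_i}$. Then
\[
\sum_{c\neq0}\chi(c)\Kl(c)=G(\chi,\psi)^m,\qquad
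\sum_{c\neq0}\chi(c)K_M(c,\psi)=\prod_i\ \sum_{x\in\GL_{d_i}(\F_{q^{n_i}})}\chi_i(\det x)\,\psi_i(\tr x).
\]
In the $i$-th factor, replace $x$ by $ux$ and average over all upper triangular unipotent matrices $u$. Since $\det(ux)=\det x$ and $\tr(ux)=\tr x+\sum_{j<l}u_{jl}x_{lj}$, only the upper triangular $x$ survive. The factor is therefore $q^{n_i\binom{d_i}{2}}G(\chi_i,\psi_i)^{d_i}$. The Hasse--Davenport relation \cite[Chapter 11]{IR}, which also holds for trivial $\chi$, states that
\[
G(\chi_i,\psi_i)=(-1)^{n_i-1}G(\chi,\psi)^{n_i}.
\]
As $\sum_in_i\binom{d_i}{2}=\frac{n-m}{2}$ and $\sum_id_i(n_i-1)=m-d$, the product is $\varepsilon\,G(\chi,\psi)^m$.
\end{proof}

Write $m=p^es$ with $p\nmid s$, and let $\sigma$ be the automorphism $z\mapsto z^{p^e}$ of $\F_q$. The additive character $\psi\circ\sigma^{-1}$ is non-trivial, so there is $\gamma\in\F_q^*$ with
\begin{equation}\label{frob}
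\psi(z)=\psi(\gamma\,\sigma(z))\qquad\text{for all }z\in\F_q .
\end{equation}
Let $g$ be the polynomial of degree $r$ obtained from $f$ by replacing each coefficient $c$ with $\gamma\sigma(c)$. (If $p\nmid m$, then simply $s=m$, $\gamma=1$ and $g=f$.) Define
\begin{equation}\label{F}
F(t,v,y_1,\dots,y_{m-1}):=g(t)-\gamma\,tv+y_1+\cdots+y_{m-1}+\frac{b\,v^s}{y_1\cdots y_{m-1}} .
\end{equation}

\begin{proposition}\label{id}
We have the identity
\[
K_{M,f}(b,\psi)-C_M\sum_{t\in\F_q}\psi(f(t))
=\frac{\varepsilon}{q}\sum_{t,v\in\F_q}\ \sum_{y_1,\dots,y_{m-1}\in\F_q^*}\psi\big(F(t,v,y_1,\dots,y_{m-1})\big).
\]
\end{proposition}

\begin{proof}
For $v\in\F_q$, let $W(v)=\sum_{\Nm_M(x)=b}\psi(v\Tr_M(x))$. If $v\neq0$, then $\Nm_M(vx)=v^m\Nm_M(x)$ and Lemma \ref{red} give
\[
W(v)=K_M(bv^m,\psi)=\varepsilon\Kl(bv^m).
\]
Since $\Nm_M:M^*\to\F_q^*$ is a surjective homomorphism and $\varepsilon\Kl(0)=-(-1)^dq^{\frac{n-m}{2}}$, we have
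\[
W(0)=\frac{|M^*|}{q-1}=\varepsilon\Kl(0)+qC_M .
\]
Now detect the condition $t=\Tr_M(x)$ with additive characters. This gives
\begin{align*}
K_{M,f}(b,\psi)&=\frac1q\sum_{t,v\in\F_q}\psi(f(t)-tv)\,W(v)\\
&=C_M\sum_{t\in\F_q}\psi(f(t))+\frac{\varepsilon}{q}\sum_{t,v\in\F_q}\psi(f(t)-tv)\Kl(bv^m).
\end{align*}
By \eqref{frob} and $v^m=\sigma(v)^s$, the last summand equals
\[
\psi\big(g(\sigma(t))-\gamma\,\sigma(t)\sigma(v)\big)\Kl\big(b\,\sigma(v)^s\big).
\]
Take $\sigma(t)$ and $\sigma(v)$ as the new summation variables and insert the definition of $\Kl$.
\end{proof}

\section{Proof of Theorem \ref{thm}}

We first state the estimate to be quoted. Let $P$ be a Laurent polynomial over $\F_q$ in $N$ variables. Its Newton polytope $\Delta(P)\subset\R^N$ is the convex hull of the origin and the exponents occurring in $P$. We write $V(P)=N!\operatorname{Vol}(\Delta(P))$. For a face $\delta$ of $\Delta(P)$, let $P_\delta$ be the sum of the terms of $P$ whose exponents lie in $\delta$. One calls $P$ \emph{non-degenerate} if, for every non-empty face $\delta$ not containing the origin, the partial derivatives of $P_\delta$ have no common zero in $(\overline{\F}_q^{\,*})^N$.

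\begin{theorem}[Adolphson--Sperber \cite{AS1}, Denef--Loeser \cite{DL}]\label{toric}
Let $0\leq h<N$, and let $P\in\F_q[x_1,\dots,x_h,x_{h+1}^{\pm1},\dots,x_N^{\pm1}]$ be non-degenerate. For $I\subseteq\{1,\dots,h\}$, let $P_I$ be the Laurent polynomial in $N-|I|$ variables obtained by setting $x_i=0$ for $i\in I$. If $V(P_I)>0$ for all $I$, then
\[
\Big|\sum_{x\in\F_q^h\times(\F_q^*)^{N-h}}\psi(P(x))\Big|\leq\Big(\sum_I(-1)^{|I|}V(P_I)\Big)\,q^{N/2}.
\]
\end{theorem}

This result is most often quoted for $h=0$. Remark \ref{mixed} recalls how the form above follows from the theorem for a torus.

We apply it to the polynomial $F$ of \eqref{F}, with $N=m+1$ and $h=2$. Let $A,B,Y_1,\dots,Y_m\in\R^{m+1}$ be the exponents of the monomials
\[
t^r,\qquad tv,\qquad y_1,\ \dots,\ y_{m-1},\qquad \frac{v^s}{y_1\cdots y_{m-1}},
\]
in this order. Any other exponent of $F$ comes from a lower term of $g$ and lies on the half-open segment $[0,A)$. So $\Delta(F)$ is the convex hull of $0,A,B,Y_1,\dots,Y_m$. The vectors $A,Y_1,\dots,Y_m$ form a basis of $\R^{m+1}$ with determinant $\pm rs$, and
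\begin{equation}\label{rel}
B=\frac1rA+\frac1s(Y_1+\cdots+Y_m).
\end{equation}
The coefficients in \eqref{rel} are positive. Since $s\leq m$, their sum is
\[
w:=\frac1r+\frac ms>1 .
\]

\begin{lemma}\label{nd}
The Laurent polynomial $F$ is non-degenerate.
\end{lemma}

\begin{proof}
A non-empty face $\delta$ not containing the origin is cut out by $\lambda=1$, where $\lambda$ is a linear form with $\lambda\leq1$ on $\Delta(F)$. It does not meet $[0,A)$, so $F_\delta$ involves only the $m+2$ monomials listed above. It involves at least one of them, because $\delta$ has a vertex. It does not involve all of them, because \eqref{rel} would then give $1=\lambda(B)=w$.

Suppose that the partial derivatives of $F_\delta$ vanish at a point of $(\overline{\F}_q^{\,*})^{m+1}$. Let $\alpha,\beta,\eta_1,\dots,\eta_m$ be the values there of the terms of $F_\delta$ with exponents $A,B,Y_1,\dots,Y_m$, an absent term having value $0$. Some of these values are zero and some are not. But applying $t\,\partial_t$, $v\,\partial_v$ and $y_j\,\partial_{y_j}$ gives
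\[
r\alpha+\beta=0,\qquad \beta+s\eta_m=0,\qquad \eta_j-\eta_m=0\quad(1\leq j<m).
\]
Since $p\nmid rs$, if one of the values is zero then all are. This is a contradiction.
\end{proof}

\begin{lemma}\label{vol}
We have
\[
V(F)=rm+s,\qquad V(F|_{t=0})=s,\qquad V(F|_{v=0})=r,\qquad V(F|_{t=v=0})=1 .
\]
\end{lemma}

\begin{proof}
By \eqref{rel}, the segment $[0,B]$ crosses the simplex with vertices $A,Y_1,\dots,Y_m$ at its relative interior point $B/w$. Hence $\Delta(F)$ is the union of two pyramids on opposite sides of this simplex, with apexes $0$ and $B$. Their heights are in the ratio $1:(w-1)$, and the first has normalized volume $rs$. Thus $V(F)=rsw=rm+s$.

The other three polytopes are the simplices spanned by the origin and, respectively, by
\[
\{Y_1,\dots,Y_m\},\qquad \{A,Y_1,\dots,Y_{m-1}\},\qquad \{Y_1,\dots,Y_{m-1}\}.
\]
In the remaining coordinates, these sets of vectors have determinants $\pm s$, $\pm r$ and $\pm1$.
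\end{proof}

By the two lemmas, Theorem \ref{toric} applies to $F$ with the constant
\[
(rm+s)-s-r+1=rm-r+1 .
\]
Proposition \ref{id} now gives
\[
\Big|K_{M,f}(b,\psi)-C_M\sum_{t\in\F_q}\psi(f(t))\Big|
\leq q^{\frac{n-m}{2}-1}\,(rm-r+1)\,q^{\frac{m+1}{2}}=(rm-r+1)\,q^{\frac{n-1}{2}} .
\]
This proves Theorem \ref{thm}. \qed

\section{Further remarks}

\begin{remark}\label{direct}
Both steps in the construction of $F$ are needed before Theorem \ref{toric} can be used. Already for $M=\F_q^m$, the sum $K_{M,f}(b,\psi)$ has the phase
\[
f\Big(y_1+\cdots+y_{m-1}+\frac{b}{y_1\cdots y_{m-1}}\Big).
\]
This is degenerate whenever $r\geq2$ and $m\geq3$, since its restriction to one edge is a constant multiple of $(y_1+y_2)^r$. If we introduce $t$ and $v$ but omit the Frobenius substitution, we get \eqref{F} with $v^m$ in place of $v^s$. One face then carries the polynomial $y_1+\cdots+y_{m-1}+bv^m/(y_1\cdots y_{m-1})$. When $p\mid m$, this is singular at the points $y_1=\cdots=y_{m-1}=y$ with $y^m=bv^m\neq0$.
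\end{remark}

\begin{remark}\label{mixed}
The alternating sum in Theorem \ref{toric} goes back to \cite{AS1}; see also \cite[Section 4]{AS2}. For completeness, here is the standard deduction of the estimate, in every characteristic, from the case of a torus.

Let $\mathcal L$ be the pullback by $P$ of the Artin--Schreier sheaf of $\psi$ to $X=\mathbb A^h\times\mathbb G_{\rm m}^{N-h}$, and take cohomology over $\overline{\F}_q$. The variety $X$ is the disjoint union of the tori $T_I$ on which exactly the coordinates indexed by $I$ vanish. Each $\Delta(P_I)$ is a face of $\Delta(P)$, so $P_I$ is non-degenerate, and $\Delta(P_I)$ has dimension $\dim T_I$ by hypothesis. Under these conditions, \cite[Theorem 1.3]{DL} (reproved in \cite[Theorem 0.1]{Fu}) states that $H^j_c(T_I,\mathcal L)$ is zero for $j\neq N-|I|$ and has dimension $V(P_I)$ for $j=N-|I|$.

It follows by excision that $H^j_c(X,\mathcal L)=0$ for $j>N$. The same holds for $j<N$, because $X$ is smooth and affine and $\mathcal L$ is lisse. By additivity of the Euler characteristic, $H^N_c(X,\mathcal L)$ has dimension $\sum_I(-1)^{|I|}V(P_I)$. Its Frobenius eigenvalues have absolute value at most $q^{N/2}$ by \cite[Th\'eor\`eme 3.3.1]{De2}, and the trace formula gives Theorem \ref{toric}.
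\end{remark}

\end{document}
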